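# THE EXACT MAXIMUM ALLOWABLE SAMPLING PERIOD FOR GLOBAL STABILIZATION OF FEEDFORWARD SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Karafyllis and Krstic proved that feedforward systems built on a chain of integrators are globally stabilized by a bounded discontinuous feedback, under zero-order hold and arbitrary sampling schedules, if the sampling intervals are short enough. We determine how long the intervals may be, for a larger class that admits oscillatory modes, several inputs, and nonlinearities depending on the state they drive. The answer is a number $r^*$ determined by the linearization. For every $r<r^*$, one smooth static feedback of arbitrarily small amplitude gives robust global asymptotic and local exponential stability under all schedules with intervals at most $r$. For $r\ge r^*$, some such schedule rules out local exponential stabilization, even if it is known in advance. For single-input systems with stabilizable linearization, $r^*$ is the Nyquist period $\pi/\omega$ of the fastest undamped mode.

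## 1. Introduction

A controller that acts through a network must choose an input value without knowing how long that value will be held. The basic design question is how large a bound on the holding time can be tolerated. In this paper we answer it for feedforward systems.

The continuous-time theory of these systems is due to Teel [16], Mazenc and Praly [11], and Jankovic, Sepulchre and Kokotovic [4]; the linear case is treated in [15]. We study the class

$$\dot x_j=\sum_{i=1}^{j}A_{ji}x_i+B_ju+g_j(d,x_1,\dots,x_j,u),\qquad j=1,\dots,q,\tag{1.1}$$

where $x_j\in\Re^{n_j}$, $x=(x_1,\dots,x_q)\in\Re^n$, $u\in\Re^m$, the disturbance $d$ takes values in a compact set $D$, and the mappings $g_j$ are locally Lipschitz. We assume:

**(H1)** $\sup_{t\ge0}|e^{A_{jj}t}|<\infty$ for every $j$.

**(H2)** There is a continuous non-decreasing $\rho:\Re^+\to\Re^+$ with $\rho(0)=0$ such that

$$|g_j(d,x_1,\dots,x_j,u)|\le\rho(s_j)\,s_j\,(1+|x_j|),\qquad s_j:=|(x_1,\dots,x_{j-1},u)|.$$

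The linearization of (1.1) is written $\dot x=Ax+Bu$, and $\omega$ denotes the largest modulus of an eigenvalue of $A$ on the imaginary axis ($\omega=0$ if there is none). The controller is

$$u(t)=k(x(\tau_i)),\quad t\in[\tau_i,\tau_{i+1}),\qquad \tau_0=0,\quad 0<\tau_{i+1}-\tau_i\le r,\quad\tau_i\to\infty.\tag{1.2}$$

The schedule $\{\tau_i\}$ is unknown to the controller, and $r$ is the Maximum Allowable Sampling Period (MASP).

The closest earlier results concern the following cases.

(i) *Chains of integrators.* Theorem 3.7 of Karafyllis and Krstic [6] treats (1.1) with $m=1$, scalar blocks, linearization $\dot x_1=u$, $\dot x_j=x_{j-1}$, and quadratically bounded $g_j$ independent of $x_j$. It gives a bounded discontinuous stabilizer for a sufficiently small MASP. Du, Qian and Li [2] discretize a nested-saturation design for uncertain upper-triangular systems, with a tuning parameter that permits large sampling periods. Long input delays are handled in [10]. We therefore do not claim the possibility of slow sampling for integrator chains as new.

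(ii) *Feedforward systems with oscillators.* The bounded designs of [18] address time delays rather than sampling. The predictor designs of [7] either apply the input continuously or start from a given sampled-data stabilizer.

(iii) *Linear systems with a known schedule.* Pathological periods go back to Kalman, Ho and Narendra [5]. Conditions of Nyquist type appear in [17] for observability under irregular sampling, and in [14] for stabilization by periodic impulses with schedule-dependent gains.

(iv) *Linear systems with an unknown schedule.* A given MASP can be tested by matrix inequalities and related conditions; see [1] and the survey [3].

To our knowledge, the exact range of achievable MASPs has not been found for (1.1) once oscillatory modes are present, even when all $g_j$ vanish. Our main result (Theorem 3.7) shows that this range is an interval $(0,r^*)$, with $r^*$ given by Definition 2.2. If $(A,B)$ is stabilizable, then

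$$\pi/\omega\le r^*\le2\pi/\omega,\qquad\text{and}\qquad r^*=\pi/\omega\ \text{ when }m=1.$$

Thus ignorance of the schedule, the nonlinearities, a bound on the input and smoothness of the feedback together cost nothing in MASP. The class of [6] is the case $\omega=0$, $r^*=\infty$.

The proof has two parts. The first constructs a constant gain that stabilizes the linearization for a prescribed $r<r^*$. The second is a forwarding lemma that preserves the MASP. Its idea is to split the added state $y$ as $\xi+(y-\xi)$. The small part $\xi$ is handed to the local controller, while the remainder drifts under neutrally stable dynamics. The split is chosen by a minimization whose value is a Lyapunov function. The sampling error is never treated as a small perturbation, so $r$ need not be reduced.

Several ingredients come from earlier work. The recursion, with priority given to the upstream subsystem, follows [6, 16]. Logarithmic Lyapunov terms are familiar from forwarding [11], and the minimization is an infimal convolution in the manner of Moreau [13]. The linear design modifies the parametric Lyapunov equation of [19]. Wirtinger's inequality was used for sampled-data systems in [9], and converse Lyapunov norms are classical [12].

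Section 2 defines $r^*$ and collects preliminary facts. Section 3 contains the forwarding lemma and the main theorem, Section 4 gives two examples, and Section 5 concludes. The technical lemmas of Section 3 are proved in the Appendix.

**Notation.**

∗ A prime denotes transposition, and $|\cdot|$ is the Euclidean norm or the induced matrix norm. We set $\Re^+=[0,\infty)$ and $\pi/0=\infty$.

∗ For $t\in\Re$, $\Gamma(t):=\int_0^te^{As}B\,ds$, so that $\Gamma(t+s)=\Gamma(t)+e^{At}\Gamma(s)$. For a gain $K$, $M(h):=e^{Ah}+\Gamma(h)K$.

∗ $\mathcal E\subseteq\Re^n$ is the invariant subspace of $A'$ belonging to its eigenvalues on the imaginary axis.

∗ A schedule as in (1.2) is called *$r$-admissible*.

## 2. Background Material and Preliminary Results

We use the stability notion of [6].

**Definition 2.1:** *The origin is **Robustly Globally Asymptotically Stable (RGAS)** with MASP $r$ if solutions exist for all $t\ge0$ and the following hold, uniformly over measurable disturbances and $r$-admissible schedules: the origin is Lyapunov stable; solutions starting in any bounded set are uniformly bounded; and these solutions converge to zero uniformly. The origin is **Robustly Locally Exponentially Stable (RLES)** if, with the same uniformity, $|x(t)|\le Ce^{-\alpha t}|x(0)|$ for some $C,\alpha>0$ and all small $x(0)$.*

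**Definition 2.2:** *For $\eta\in\mathcal E\setminus\{0\}$, let $\ell(\eta)\in[0,\infty]$ be the supremum of the lengths of the intervals in $\Re^+$ on which $t\mapsto\Gamma(-t)'\eta$ has no zero ($\ell(\eta)=0$ if this function vanishes identically). The **critical sampling period** is*

$$r^*=r^*(A,B):=\inf\{\ell(\eta):\eta\in\mathcal E\setminus\{0\}\},\qquad\inf\emptyset=\infty.$$

**Lemma 2.3:** *Let $r>0$.*

*(i) If $r<r^*$, there are $T,c>0$ such that every $\eta\in\mathcal E$ satisfies $|\Gamma(-t)'\eta|\ge c|\eta|$ on some closed interval of length $r$ in $[0,T]$.*

*(ii) If $r\ge r^*$, there are $\eta\in\mathcal E\setminus\{0\}$ and an $r$-admissible schedule with $\Gamma(-\tau_i)'\eta=0$ for all $i$.*

**Proof:** A compact interval free of zeros remains so under small changes of $\eta$. A finite cover of the unit sphere of $\mathcal E$ then gives (i). The same observation shows that $\ell$ is lower semicontinuous, so it attains its infimum on that sphere.

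For (ii), take $\eta$ with $\ell(\eta)\le r$. If $\Gamma(-t)'\eta\equiv0$, any admissible schedule works. Otherwise the zeros are isolated, by analyticity, and those in $\Re^+$ form an $r$-admissible schedule. ◁

The following object carries the local information through the recursion.

**Definition 2.4:** *A pair $(N,\kappa)$ is **$r$-contractive** for $(A,B)$ if $N$ is a norm with $N(x)^2-|x|^2$ convex, $\kappa:\Re^n\to\Re^m$ is continuous and positively homogeneous of degree one, and for some $\lambda>0$*

$$N\big(e^{Ah}x+\Gamma(h)\kappa(x)\big)\le(1-\lambda h)N(x)\qquad\text{for all }x\in\Re^n,\ h\in[0,r].\tag{2.1}$$

We always take $\lambda\le\min(1,1/r)$. Note that $N(x)\ge|x|$, since an even convex function vanishing at $0$ is non-negative.

**Lemma 2.5:** *Let $(N,\kappa)$ be $r$-contractive for $A=\begin{bmatrix}A_1&0\\A_2&S\end{bmatrix}$, $B=\begin{bmatrix}B_1\\B_2\end{bmatrix}$, with state $(x,y)$. Then $N(x,\cdot)$ has a unique minimizer $y^*(x)$, which is continuous and homogeneous. The **projection***

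$$N_0(x):=N(x,y^*(x)),\qquad\kappa_0(x):=\kappa(x,y^*(x))$$

*is $r$-contractive for $(A_1,B_1)$ with the same $\lambda$, and*

$$N(x,\xi)^2\ge N_0(x)^2+|\xi-y^*(x)|^2\quad\text{for all }x,\xi.\tag{2.2}$$

**Proof:** Convexity of $N(x,\xi)^2-|\xi|^2$ in $\xi$ gives existence, uniqueness and (2.2). Uniqueness and the bound $|y^*(x)|\le N(x,0)$ give continuity and homogeneity.

The function $N_0$ is a quotient norm. Moreover $N_0(x)^2-|x|^2$ is convex, being the minimum over $y$ of the jointly convex function $N(x,y)^2-|x|^2$. Finally, apply (2.1) at $(x,y^*(x))$. The first component of the vector on its left side is the corresponding vector for $(A_1,B_1,\kappa_0)$, and $N_0\le N$. ◁

**Lemma 2.6:** *Let $(N,\kappa)$ be $r$-contractive and let $\rho$ be as in (H2). There are $a_0\in(0,1]$ and $C_0\ge1$ with the following property. Suppose that $u=\kappa(x(0))+e$ is constant, $N(x(0))\le a_0$, $|e|\le a_0$, and*

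$$\dot x=Ax+Bu+\psi(t),\qquad|\psi(t)|\le\rho(|(x(t),u)|)\,|(x(t),u)|.$$

*Then, for $h\in[0,r]$,*

$$|(x(h),u)|\le C_0\big(N(x(0))+|e|\big),\qquad N(x(h))\le(1-\lambda h/2)N(x(0))+C_0h|e|.\tag{2.3}$$

**Proof:** As long as $|(x,u)|\le1$, we have $|\psi|\le\rho(1)|(x,u)|$. Gronwall's lemma then gives $|(x(h),u)|\le C(N(x(0))+|e|)$, with $C$ independent of $a_0$. If $2Ca_0<1$, this bound persists on $[0,r]$. Variation of constants and (2.1) yield

$$N(x(h))\le(1-\lambda h)N(x(0))+C_1h|e|+C_1h\,\rho(2Ca_0)\big(N(x(0))+|e|\big),$$

with $C_1$ independent of $a_0$. Choose $a_0$ so that $C_1\rho(2Ca_0)\le\lambda/2$. ◁

## 3. Main Results

We begin with the recursive step. For $G>0$, let $\mathcal F(\kappa,G)$ be the set of continuous feedback laws $k$ that are $C^\infty$ away from the origin and satisfy $|k|\le G$ and $k(z)=\kappa(z)+o(|z|)$ as $z\to0$.

**Lemma 3.1 (Forwarding Without Loss of MASP):** *Consider the system*

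$$\begin{aligned}\dot x&=A_1x+B_1u+f(d,x,u),\\ \dot y&=A_2x+Sy+B_2u+g(d,x,y,u),\end{aligned}\qquad z=(x,y),\tag{3.1}$$

*where $x$ may have dimension zero and $\sup_{t\ge0}|e^{St}|<\infty$. Suppose that $f,g$ are locally Lipschitz and, with $\rho$ as in (H2) and $s=|(x,u)|$,*

$$|f|\le\rho(s)s,\qquad|g|\le\rho(s)s(1+|y|).$$

*Let $(N,\kappa)$ be $r$-contractive for the linearization of (3.1), with projection $(N_0,\kappa_0)$. Assume that some $k_0\in\mathcal F(\kappa_0,G)$ makes the $x$-subsystem RGAS with MASP $r$.*

*Then some $k\in\mathcal F(\kappa,G)$ makes (3.1) RGAS with the same MASP $r$. If $\kappa$ is linear, $k$ can be taken equal to $\kappa$ near the origin.*

The feedback is constructed as follows. Let $a_0,C_0$ be constants for which Lemma 2.6 holds for both pairs. Let $|\cdot|_S\le|\cdot|$ be an inner-product norm in which $e^{St}$ is non-expansive for $t\ge0$. For $\varepsilon\in(0,1]$, define

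$$\Phi(s):=s^2+\int_0^s\rho(4C_0\sigma)\,d\sigma,\qquad W(z):=\min_\xi\Big\{\Phi(N(x,\xi))+\varepsilon\ln\big(1+|y-\xi|_S\big)\Big\}.\tag{3.2}$$

We need three technical lemmas, all under the hypotheses of Lemma 3.1.

**Lemma 3.2:** *The minimizer $\xi(z)$ in (3.2) is unique and continuous. It satisfies $|\xi(z)-y^*(x)|\le\varepsilon$ everywhere, and $\xi(z)=y$ near the origin. The functions $\nu(z):=N(x,\xi(z))$ and $W$ are continuous and positive definite, and $W$ is radially unbounded.*

By Whitney's approximation theorem [8, Theorem 6.21], a continuous map on an open set has a smooth approximation within any prescribed positive continuous error. Hence there is a continuous map $v$, smooth for $z\ne0$, with

$$|v(z)-\kappa(x,\xi(z))|\le\nu(z)^2.\tag{3.3}$$

If $\kappa$ is linear, then $\kappa(x,\xi(z))=\kappa(z)$ near the origin, and a cutoff lets us take $v=\kappa$ there. For $a>0$, let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $\{N_0\le a\}$ and to $0$ on $\{N_0\ge2a\}$. Set

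$$k(z):=(1-\chi(x))\,k_0(x)+\chi(x)\,v(z).\tag{3.4}$$

When $x$ has dimension zero, $N_0=0$, $y^*=0$ and $k=v$.

**Lemma 3.3:** *There is $a>0$ such that the following holds for all sufficiently small $\varepsilon$. If $N_0(x)\le2a$, then $|v(z)|\le G$ and $\nu(z)\le\min(a_0,\lambda/(4C_0))$. Moreover, along any closed-loop solution, $N_0(x(\tau_i))\le2a$ implies*

$$N_0(x(\tau_i+h))-\tfrac a2\le\big(1-\tfrac{\lambda h}2\big)\big(N_0(x(\tau_i))-\tfrac a2\big),\qquad0\le h\le\tau_{i+1}-\tau_i.\tag{3.5}$$

**Lemma 3.4:** *For this $a$ and all sufficiently small $\varepsilon$, $N_0(x(\tau_i))\le a$ implies*

$$W(z(\tau_i+h))\le W(z(\tau_i))-\tfrac{\lambda h}4\,\nu(z(\tau_i))^2,\qquad0\le h\le\tau_{i+1}-\tau_i.\tag{3.6}$$

**Proof of Lemma 3.1:** Fix $a$ and $\varepsilon$ as in Lemmas 3.3 and 3.4. The function $(1-\chi)k_0$ is smooth, since $\chi=1$ near $x=0$. Lemmas 3.2 and 3.3, together with (3.3), then give $k\in\mathcal F(\kappa,G)$, and $k=\kappa$ near the origin if $\kappa$ is linear.

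By (3.5), a solution that is in $\{N_0\le a\}$ at a sampling time stays there. Thus (3.6) and the positive definiteness of $W$ give Lyapunov stability.

Now let $|z(0)|\le R$. All bounds below depend on $R$, but not on the disturbance or the schedule. While $N_0(x(\tau_i))>2a$, the input is $k_0(x(\tau_i))$, so $x$ is a solution of the RGAS subsystem. Hence $x$ remains bounded and reaches $\{N_0\le2a\}$ at a sampling time bounded in terms of $R$. By (3.5) it stays there, and it lies in $\{N_0\le a\}$ at every sampling time at least $(2/\lambda)\ln3$ later.

Since $x$ and $u$ are bounded and $g$ grows at most linearly in $y$, the state $y$ exists for all time and is uniformly bounded during this transient. So there is a sampling time, bounded in terms of $R$, at which $N_0(x)\le a$ and $W\le w_R$ for a constant $w_R$.

From then on (3.6) applies. It gives $W\le w_R$, hence uniform boundedness. For $\delta>0$, we have $\nu\ge\nu_0$ on the compact set $\{\delta\le W\le w_R\}$, for some $\nu_0>0$. Therefore $W<\delta$ after an additional time of at most $4w_R/(\lambda\nu_0^2)+r$, and $W$ stays below $\delta$. This proves uniform attractivity. ◁

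The next two lemmas supply the contractive pair. The first is fully explicit and covers every MASP below the Nyquist period.

**Lemma 3.5:** *Let $(A,B)$ be controllable, with all eigenvalues of $A$ on the imaginary axis, and let $\omega<\mu<\pi/r$. Put $p=n+m$ and choose $\gamma>0$ so small that*

$$\mu^2-\big(\omega+(p+1)\gamma\big)^2>p\gamma\mu\,|\cot\mu r|.\tag{3.7}$$

*Let $\tilde A=\begin{bmatrix}A&B\\0&0\end{bmatrix}+\frac\gamma2I$ and $E=\begin{bmatrix}0\\I_m\end{bmatrix}$, and let $Q$ solve $\tilde AQ+Q\tilde A'=EE'$. Then*

$$\Omega:=\mu^2Q-\tilde AQ\tilde A'=\begin{bmatrix}X&Z\\Z'&Y\end{bmatrix}$$

*is positive definite, and the gain $K=Z'X^{-1}$ satisfies*

$$M(h)'X^{-1}M(h)\le e^{-\gamma h}X^{-1}\quad\text{for all }h\in[0,r].\tag{3.8}$$

A multiple of $(x'X^{-1}x)^{1/2}$ then forms an $r$-contractive pair with $K$. With several inputs, $r^*$ may exceed $\pi/\omega$, and the whole range is covered by a second construction.

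**Lemma 3.6:** *Suppose that $A$ has no eigenvalue with positive real part and that $0<r<r^*$. Then there are a matrix $K$ and a norm $N$ such that $(N,K)$ is $r$-contractive.*

We can now state the main result.

**Theorem 3.7:** *Consider (1.1) under (H1) and (H2), and let $r>0$. The following statements are equivalent.*

*(a) $r<r^*(A,B)$.*

*(b) For every $G>0$ there is $k\in C^\infty(\Re^n;\Re^m)$, linear near the origin and with $|k|\le G$, such that the origin is RGAS and RLES for (1.1), (1.2) with MASP $r$.*

*(c) For every $r$-admissible schedule there are a disturbance and constants $C,\alpha>0$ with the following property. Every sufficiently small $x(0)$ admits an input, constant on each $[\tau_i,\tau_{i+1})$, for which the solution of (1.1) satisfies $|x(t)|+|u(t)|\le Ce^{-\alpha t}|x(0)|$ for all $t\ge0$.*

*(d) Some feedback, with no regularity or boundedness required, makes $\dot x=Ax+Bu$ RGAS with MASP $r$.*

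**Proof:** Put $\bar\rho(s)=q(1+s)\rho(s)$. By (H2), for each $j$ the vector $(g_1,\dots,g_j)$ has norm at most $\bar\rho(s)s$, where $s=|(x_1,\dots,x_j,u)|$. We write $g=(g_1,\dots,g_q)$.

*(a) implies (b) and (d).* Let $(N_q,\kappa_q)=(N,K)$ be given by Lemma 3.6. For $j=q,\dots,1$, let $(N_{j-1},\kappa_{j-1})$ be the projection of $(N_j,\kappa_j)$ that removes $x_j$. Apply Lemma 3.1 successively for $j=1,\dots,q$, with upstream state $(x_1,\dots,x_{j-1})$, $y=x_j$, $S=A_{jj}$, and $\bar\rho$ in place of $\rho$.

Step $j$ produces a stabilizer in $\mathcal F(\kappa_j,G)$, which is the hypothesis of step $j+1$. The last stabilizer equals $Kx$ near the origin, so it is smooth everywhere. Lemma 2.6 with $e=0$ gives RLES. This proves (b), and the case $g=0$ gives (d).

*(b) implies (c).* Use the closed-loop input. For small $x(0)$ it equals $Kx(\tau_i)$ with $t-\tau_i\le r$, so it decays exponentially.

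*Each of (c) and (d) implies (a).* Suppose that $r\ge r^*$, and take $\eta$ and $\{\tau_i\}$ from Lemma 2.3(ii). The function $\eta(t):=e^{-A't}\eta$ grows at most polynomially, and $\int_{\tau_i}^{\tau_{i+1}}\eta(t)'B\,dt=0$ for all $i$. Hence every input held on this schedule gives

$$\eta(\tau_l)'x(\tau_l)-\eta(\tau_i)'x(\tau_i)=\int_{\tau_i}^{\tau_l}\eta(t)'g\,dt,\qquad i<l.\tag{3.9}$$

Assume (c), and take $x(0)=\delta\eta$ with $\delta>0$ small. Put $i=0$ and let $l\to\infty$ in (3.9). This gives $\delta|\eta|^2\le C_1\delta\,\bar\rho(C_1\delta)$, with $C_1$ independent of $\delta$, which fails as $\delta\to0$.

Assume (d). There is $T>0$ such that $|x(0)|\le1$ implies $|x(t)|\le1/2$ for $t\ge T$, under every admissible schedule. Start the linear closed loop at time $\tau_i$ from $\eta(\tau_i)/|\eta(\tau_i)|$. Then (3.9) with $g=0$ gives $|\eta(\tau_l)|\ge2|\eta(\tau_i)|$ whenever $\tau_l\ge\tau_i+T$. So $|\eta(t)|$ doubles along a sequence of times at most $T+r$ apart, contradicting polynomial growth. ◁

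**Corollary 3.8:** *If $(A,B)$ is not stabilizable, then $r^*=0$. If it is stabilizable, then $\pi/\omega\le r^*\le2\pi/\omega$, and $r^*=\pi/\omega$ when $m=1$. In particular, a single-input system (1.1) satisfying (H1), (H2) has property (b) if and only if $(A,B)$ is stabilizable and $r\omega<\pi$.*

**Proof:** If $(A,B)$ is not stabilizable, the Hautus test gives $\eta\in\mathcal E\setminus\{0\}$ with $\Gamma(-t)'\eta\equiv0$.

Otherwise, choose coordinates with $A=\mathrm{diag}(A_c,A_s)$, where $A_c$ has imaginary spectrum and $A_s$ is Hurwitz. The corresponding pair $(A_c,B_c)$ is controllable and has the same $r^*$. By Lemma 3.5 it satisfies (d) for every $r<\pi/\omega$. The proof that (d) implies (a) uses no block structure, so $r^*\ge\pi/\omega$.

Let $\omega>0$, and let $\eta$ range over the real plane spanned by the real and imaginary parts of an eigenvector of $A'$ for $i\omega$. Then

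$$\Gamma(-t)'\eta=\alpha\sin\omega t+\beta(1-\cos\omega t),$$

where $\alpha,\beta\in\Re^m$ depend linearly on $\eta$. This function vanishes at all multiples of $2\pi/\omega$. If $m=1$, some $\eta\ne0$ has $\beta=0$, and the function then vanishes at all multiples of $\pi/\omega$. ◁

**Remark 3.9:** The systems of [6, Theorem 3.7] satisfy (H1) and (H2) with $\rho(s)=2sL(s)$, where $L$ is the growth function used there. They are controllable at the linear level and have $\omega=0$. So (b) holds for them with every $r>0$.

**Remark 3.10:** Some restriction like (H2) is necessary. Let $\dot x_1=u$. If $\dot x_2=x_1+x_1x_2$, the line $x_2=-1$ is invariant. If $\dot x_2=x_1+x_1^2x_2^2$, then under any fixed input bound the solutions with $x_1(0)=1$ and $x_2(0)$ large escape in finite time.

The exponential decay in (c) is also needed. The plant $\dot x=u^3$ has $r^*=0$, yet a saturated linear feedback of small amplitude stabilizes it asymptotically for any given MASP.

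## 4. Illustrative Examples

The first example has an oscillator, and one of its nonlinearities depends on the state it drives.

**Example 4.1:** Consider, with $d\in[-1,1]^2$,

$$\dot x_1=u,\qquad\dot x_2=x_3,\qquad\dot x_3=-x_2+\sin x_1+d_1x_1^2x_3,\qquad\dot x_4=x_2+d_2x_3^2+u^2.$$

With blocks $x_1$, $(x_2,x_3)$ and $x_4$, hypotheses (H1) and (H2) hold with $\rho(s)=s$. The linearization is controllable, with eigenvalues $0,0,\pm i$. Hence (b) holds exactly for $r<\pi$.

The obstruction at $r=\pi$ is visible directly. In the linearization, holding any input for $\pi$ time units changes $x_2-x_1$ into its negative. ◁

The second example shows that, with several inputs, $r^*$ cannot be found by testing constant sampling periods.

**Example 4.2:** Let

$$A=\begin{bmatrix}J&0\\0&2J\end{bmatrix},\qquad B=\begin{bmatrix}B_1\\I_2\end{bmatrix},\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad B_1=\begin{bmatrix}2&0\\0&-1\end{bmatrix}.$$

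For each $h\in(0,\pi)$, the pair $(e^{Ah},\Gamma(h))$ is controllable. Indeed, $\Gamma(h)=A^{-1}(e^{Ah}-I)B$, and the factor in front of $B$ is invertible and commutes with $e^{Ah}$. So it suffices to apply the Hautus test to $(e^{Ah},B)$. Both blocks of $B$ are invertible, and the two blocks of $e^{Ah}$ share an eigenvalue only at $h=2\pi/3$. There the relevant rows, $(1,i)B_1=(2,-i)$ and $(1,-i)$, are independent.

Nevertheless,

$$r^*=\theta:=\arccos(-2/3)\approx2.30,$$

which lies strictly between $\pi/\omega=\pi/2$ and the first pathological period $\pi$.

To see this, identify $\Re^2$ with $\mathbb C$ and write $\eta=(w_1,w_2)$. Since $B_1$ acts as $w\mapsto(w+3\bar w)/2$, integration gives

$$-2ie^{it}\,\Gamma(-t)'\eta=P(e^{it}),\qquad P(\zeta)=w_2\zeta^3+w_1\zeta^2+c\zeta-3\bar w_1,$$

where $c$ is fixed by $P(1)=0$. For $\eta=(1,3)$ we get $P(\zeta)=(\zeta-1)(3\zeta^2+4\zeta+3)$. The gaps between zeros are $\theta$, $2\pi-2\theta$, $\theta$, so $r^*\le\theta$.

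Conversely, suppose that $\eta\neq0$ and $\ell(\eta)\le r$ with $2\pi/3\le r<\theta$. Since $r<\pi$, the polynomial $P$ has three distinct roots on the unit circle. Their product has modulus one, so $|w_2|=3|w_1|$ and their sum has modulus $1/3$. The arcs $h_1,h_2,h_3$ between them therefore satisfy $3+2\sum\cos h_l=1/9$.

The triple $(h_1,h_2,h_3)$ lies in the convex hull of the permutations of $(r,r,2\pi-2r)$. All its entries lie in $(\pi/2,\pi)$, where the cosine is convex. Hence

$$\tfrac19\le3+4\cos r+2\cos2r=(1+2\cos r)^2<\tfrac19,$$

a contradiction. By Theorem 3.7, every system (1.1) satisfying (H1), (H2) with this linearization has the threshold $\arccos(-2/3)$. ◁

## 5. Concluding Remarks

For feedforward systems, global asymptotic and local exponential stabilization under uncertain sampling has a single obstruction: an admissible schedule on which some critical direction of the linearization is unaffected by every held input. In its absence, a smooth static feedback of arbitrarily small amplitude succeeds for all admissible schedules at once. With one input, the condition is the Nyquist inequality $r\omega<\pi$.

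The theorem assumes that the linear part is known exactly, and it does not treat unknown delays. We have not optimized the constants $a$ and $\varepsilon$, and convergence may be slow when $r$ is close to $r^*$.

## Appendix

**Proof of Lemma 3.2:** The functions $\Phi(s)-s^2$ and $\ln(1+s)+s^2/2$ are convex and non-decreasing on $\Re^+$. Hence the objective in (3.2) is the sum of a convex function of $\xi$ and the strongly convex quadratic $|\xi|^2-\frac\varepsilon2|y-\xi|_S^2$. It therefore has a unique minimizer $\xi=\xi(z)$.

Comparing with the candidate $y^*=y^*(x)$ and using (2.2), we get

$$|\xi-y^*|^2\le\Phi(N(x,\xi))-\Phi(N_0(x))\le\varepsilon\big[\ln(1+|y-y^*|_S)-\ln(1+|y-\xi|_S)\big]\le\varepsilon|\xi-y^*|.$$

Thus $|\xi-y^*|\le\varepsilon$. Local boundedness and uniqueness imply that $\xi$ is continuous, and so are $\nu$ and $W$.

Comparing with the candidate $y$ gives $\nu(z)\le N(z)$, hence $|y-\xi|_S\le2N(z)$. When $N(z)\le1/2$, it also gives

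$$\tfrac\varepsilon2|y-\xi|_S\le\varepsilon\ln(1+|y-\xi|_S)\le\Phi(N(z))-\Phi(\nu(z))\le\frac{d\Phi}{ds}(N(z))\,N(0,y-\xi).$$

The derivative of $\Phi$ is continuous and vanishes at $0$, so $\xi=y$ for small $z$.

Suppose that $\nu(z)=0$. Then $x=0$ and $\xi=0$. If $y\ne0$, the objective evaluated at $ty$ has negative right derivative at $t=0$, which contradicts minimality. So $\nu$ is positive definite, and so is $W$, because $W\ge\nu^2$ and $W(0)=0$.

Radial unboundedness follows from $W\ge N_0(x)^2+\varepsilon\ln(1+|y-\xi|_S)$ and $|\xi|\le|y^*(x)|+\varepsilon$. ◁

**Proof of Lemma 3.3:** Put $\theta=\lambda/(4C_0)$. Choose $a>0$ so small that

- $18a\le\min(a_0,\theta)$;
- $|\kappa(z)|+9a^2\le G$ whenever $N(z)\le3a$;
- $|k_0(x)-\kappa_0(x)|\le\theta a$ whenever $N_0(x)\le2a$.

The last choice is possible because $k_0-\kappa_0=o(|x|)$.

Recall that $|\xi-y^*|\le\varepsilon$ and that $\kappa$ is uniformly continuous on compact sets. For small $\varepsilon$, the condition $N_0(x)\le2a$ therefore implies

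$$\nu(z)\le3a,\qquad|\kappa(x,\xi(z))-\kappa_0(x)|\le\theta a/2.$$

By (3.3), it then implies $|v|\le G$ and $|v-\kappa_0|\le\theta a/2+9a^2\le\theta a$. Hence $|k(z)-\kappa_0(x)|\le\theta a$. Lemma 2.6, applied to the $x$-subsystem, gives

$$N_0(x(\tau_i+h))\le(1-\lambda h/2)N_0(x(\tau_i))+\lambda ha/4,$$

which is (3.5). ◁

**Proof of Lemma 3.4:** Shift time so that $\tau_i=0$, and write $\xi=\xi(z(0))$ and $\nu=\nu(z(0))$. The input is $u=\kappa(x(0),\xi)+e$, where $|e|\le\nu^2\le\lambda\nu/(4C_0)$. Define $\zeta$ and $w$ by

$$\dot\zeta=A_2x+S\zeta+B_2u,\qquad\zeta(0)=\xi,\qquad w=y-\zeta.$$

The pair $(x,\zeta)$ solves the linearization of (3.1) perturbed by $(f,0)$. Lemma 2.6 gives

$$|(x(h),\zeta(h),u)|\le2C_0\nu\le1,\qquad N(x(h),\zeta(h))\le(1-\lambda h/4)\nu.$$

Since $\Phi$ is convex and increasing and $1-\lambda h/4\ge1/2$,

$$\Phi\big(N(x(h),\zeta(h))\big)\le\Phi(\nu)-\tfrac{\lambda h\nu}4\,\frac{d\Phi}{ds}\big(\tfrac\nu2\big)=\Phi(\nu)-\tfrac{\lambda h}4\,\nu\big(\nu+\rho(2C_0\nu)\big).\tag{A1}$$

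The remainder satisfies $\dot w=Sw+g$, so $\frac d{dt}|w|_S\le|g|$ almost everywhere. Also $1+|y|\le2+|w|\le C_S(1+|w|_S)$, with $C_S$ depending only on the norm $|\cdot|_S$. Consequently,

$$\ln(1+|w(h)|_S)\le\ln(1+|y(0)-\xi|_S)+2C_0C_S\,h\,\nu\,\rho(2C_0\nu).\tag{A2}$$

Use $\zeta(h)$ as a candidate in the definition of $W(z(h))$. If $8\varepsilon C_0C_S\le\lambda$, adding (A1) to $\varepsilon$ times (A2) gives (3.6). ◁

**Proof of Lemma 3.5:** The pair $(\tilde A,E)$ is controllable and $-\tilde A$ is Hurwitz, so $Q>0$. Put $F=Q^{-1/2}\tilde AQ^{1/2}$. Then

$$F+F'=Q^{-1/2}EE'Q^{-1/2}\ge0,\qquad\mathrm{tr}(E'Q^{-1}E)=\mathrm{tr}(F+F')=p\gamma.$$

Consider a complex Schur form of $F$. Its diagonal part has norm at most $\omega+\gamma/2$. Its strictly triangular part has Frobenius norm at most that of $F+F'$, hence at most $p\gamma$. So $|F|\le\omega+(p+1)\gamma$.

Writing $\beta$ for the left side of (3.7), we obtain $\Omega=Q^{1/2}(\mu^2I-FF')Q^{1/2}\ge\beta Q>0$. The Schur complement $\Sigma=Y-Z'X^{-1}Z$ satisfies $\Sigma^{-1}=E'\Omega^{-1}E\le(p\gamma/\beta)I$. By (3.7),

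$$\Sigma\ge\mu|\cot\mu r|\,I.\tag{A3}$$

For $\eta\in\Re^n$, set

$$\phi(t)=e^{\tilde A't}(\eta,0)=e^{\gamma t/2}\big(e^{A't}\eta,\ \Gamma(t)'\eta\big),\qquad w=E'\phi.$$

Since $\tilde A\Omega+\Omega\tilde A'=\mu^2EE'-\tilde AEE'\tilde A'$, we have, for $0<t\le r$,

$$\frac d{dt}\,\phi'\Omega\phi=\mu^2|w|^2-|\dot w|^2=-\big|\dot w-\mu\cot(\mu t)\,w\big|^2-\frac d{dt}\big(\mu\cot(\mu t)|w|^2\big).$$

Because $w(0)=0$, integration gives, for $0<h\le r$,

$$\phi(h)'\Omega\phi(h)\le\eta'X\eta-\mu\cot(\mu h)\,|w(h)|^2\le\eta'X\eta+\mu|\cot\mu r|\,|w(h)|^2.$$

On the other hand, completing the square gives

$$\phi(h)'\Omega\phi(h)=e^{\gamma h}\,\eta'M(h)XM(h)'\eta+w(h)'\Sigma w(h).$$

By (A3), $M(h)XM(h)'\le e^{-\gamma h}X$. This inequality and (3.8) both say that $|X^{-1/2}M(h)X^{1/2}|\le e^{-\gamma h/2}$. ◁

**Proof of Lemma 3.6:** In Steps 1–4 we assume that all eigenvalues of $A$ are imaginary. There, $c$ and $C$ denote positive constants that may change from line to line but do not depend on the parameter $\gamma\in(0,1]$.

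*Step 1: The gain.* Define $H$, and matrices $X,Z$ distinct from those of Lemma 3.5, by

$$H(\eta,w):=\gamma\int_0^\infty e^{-\gamma s}\,|w+\Gamma(-s)'\eta|^2\,ds=\eta'X\eta+2\eta'Zw+|w|^2.$$

We claim that

$$H(\eta,w)\ge c\,(|\eta|^2+|w|^2).\tag{A4}$$

Let $\hat A=\begin{bmatrix}A&B\\0&0\end{bmatrix}$ and $\phi(s)=e^{-\hat A's}(\eta,w)$, so that $w+\Gamma(-s)'\eta=E'\phi(s)$, with $E$ as in Lemma 3.5. Since $r^*>0$, this analytic function vanishes identically only if $(\eta,w)=0$. Hence $\int_0^1|E'\phi(s+\sigma)|^2d\sigma\ge c|\phi(s)|^2$, and

$$H\ge\gamma\int_0^1\!\!\int_0^\infty e^{-\gamma(s+\sigma)}|E'\phi(s+\sigma)|^2\,ds\,d\sigma\ge c\gamma\int_0^\infty e^{-\gamma s}|\phi(s)|^2\,ds.$$

In a Jordan basis, each coordinate of $\phi(s)$ is a factor of modulus one times a polynomial $P(s)$ of degree less than $n+m$. Equivalence of norms on such polynomials gives

$$\gamma\int_0^\infty e^{-\gamma s}|P(s)|^2ds=\int_0^\infty e^{-s}|P(s/\gamma)|^2ds\ge c|P(0)|^2.$$

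This proves (A4).

It follows that $X\ge cI$ and, by minimizing over $\eta$, that $Z'X^{-1}Z\le(1-c)I$. Define

$$K:=(Z-\sqrt\gamma\,B)'X^{-1}.$$

For small $\gamma$, we then have $|K|\le C$ and $KXK'\le(1-c)I$, with a smaller $c$.

*Step 2: One sampling interval.* We work with transposes and write $|\eta|_X^2=\eta'X\eta$. For $h\in(0,r]$, put

$$\bar\eta=e^{A'h}\eta,\qquad w=\Gamma(h)'\eta,\qquad\eta^+=M(h)'\eta=\bar\eta+K'w.$$

Since $w+\Gamma(-s)'\bar\eta=\Gamma(h-s)'\eta$, splitting the integral at $s=h$ gives

$$H(\bar\eta,w)\le e^{-\gamma h}|\eta|_X^2+C\gamma h|\eta|^2.$$

Since $XK'=Z-\sqrt\gamma B$, expanding the square gives

$$|\eta^+|_X^2=H(\bar\eta,w)-2\sqrt\gamma\,w'B'\bar\eta-w'(I-KXK')w.$$

Also $|B'\bar\eta-w/h|\le Ch|\eta|$. The last two terms above are therefore at most

$$-2\sqrt\gamma\,\frac{|w|^2}h+C\sqrt\gamma\,h|w||\eta|-c|w|^2\le-2\sqrt\gamma\,\frac{|w|^2}h+C\gamma h^2|\eta|^2.$$

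Hence

$$|\eta^+|_X^2\le e^{-\gamma h}|\eta|_X^2-2\sqrt\gamma\,\frac{|w|^2}h+C\gamma h|\eta|^2.\tag{A5}$$

*Step 3: A sampling inequality.* Let $T$ be as in Lemma 2.3(i). Take $h_0,\dots,h_{l-1}\in(0,r]$, put $t_i=h_0+\dots+h_{i-1}$ with $t_0=0$, and suppose that $T\le t_l\le T+r$. Define

$$\eta_{i+1}=M(h_i)'\eta_i,\qquad w_i=\Gamma(h_i)'\eta_i,\qquad\Lambda=\sum_{i<l}|w_i|.$$

The points $t_l-t_i$ meet every closed interval of length $r$ in $[0,T]$. Apply Lemma 2.3(i) to $e^{A't_l}\eta_0$. For some $j$,

$$c|\eta_0|\le|\Gamma(t_j-t_l)'e^{A't_l}\eta_0|=|(\Gamma(t_j)-\Gamma(t_l))'\eta_0|\le\sum_{i<l}|\Gamma(h_i)'e^{A't_i}\eta_0|.$$

The recursion $\eta_{i+1}=e^{A'h_i}\eta_i+K'w_i$ gives $|\eta_i-e^{A't_i}\eta_0|\le C\Lambda$. So the $i$-th term of the last sum is at most $|w_i|+Ch_i\Lambda$. Thus $|\eta_0|\le C\Lambda$, and then $|\eta_i|\le C\Lambda$ for all $i$. The Cauchy–Schwarz inequality yields

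$$\sum_{i<l}h_i|\eta_i|^2\le C\Lambda^2\le C\sum_{i<l}\frac{|w_i|^2}{h_i}.\tag{A6}$$

*Step 4: Uniform decay.* Multiply (A5) for the $i$-th interval by $e^{\gamma t_{i+1}}\in[1,e^{T+r}]$, sum over $i$, and use (A6):

$$e^{\gamma t_l}|\eta_l|_X^2\le|\eta_0|_X^2-(2\sqrt\gamma-C\gamma)\sum_{i<l}\frac{|w_i|^2}{h_i}.$$

Fix $\gamma$ so small that $C\gamma\le2\sqrt\gamma$.

Every finite sequence in $(0,r]$ splits into consecutive groups as in Step 3 and a remainder of total length less than $T$. The remainder contributes a bounded factor, since $|M(h)|\le e^{Ch}$. Transposition only reverses the order of the sequence, which was arbitrary. Hence there are $C_1,\alpha>0$ such that, for all finite sequences in $(0,r]$,

$$|M(h_{l-1})\cdots M(h_0)|\le C_1e^{-\alpha(h_0+\dots+h_{l-1})}.\tag{A7}$$

*Step 5: Stable modes and the norm.* For general $A$, choose coordinates with $A=\mathrm{diag}(A_c,A_s)$, where $A_c$ has imaginary spectrum and $A_s$ is Hurwitz. Use the above gain on the first component and zero gain on the second. The first component and the input decay exponentially, uniformly over schedules, and therefore so does the second component. Thus (A7) holds again, with other constants.

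Define

$$U(x):=\sup\sum_{i=0}^{l}h_i|x_i|^2,\qquad x_0=x,\quad x_{i+1}=M(h_i)x_i,$$

the supremum being over all finite sequences in $(0,r]$. By (A7), $U(x)\le C_1^2e^{2\alpha r}|x|^2/(2\alpha)$. As a supremum of non-negative quadratic forms, $U$ is convex and $\sqrt U$ is a seminorm. Prepending an interval of length $h$ shows that

$$U(M(h)x)\le U(x)-h|x|^2.$$

Choose $C_2>0$ with $|M(h)|^2\le1+C_2h$ on $[0,r]$, and put $N(x)^2=2C_2U(x)+|x|^2$. Then $N$ is a norm, $N(x)^2-|x|^2$ is convex, and for sufficiently small $\lambda>0$,

$$N(M(h)x)^2\le N(x)^2-C_2h|x|^2\le(1-\lambda h)^2N(x)^2,\qquad h\in[0,r].$$

So $(N,K)$ is $r$-contractive. ◁
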